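\documentclass[pra,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Stable, unstable and breathing modes on a magnetic nonlinear impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the number and the stability of the two-spin localized modes of a chain with one magnetic nonlinear impurity, with interaction $U$, field $B$ and hopping $V$. For a surface impurity, we decide the nonlinear stability of every mode for all $U>0$ and $B$. We also obtain the complete boundary of the forbidden strip, and show that the two-mode region ends at $B=(3+2\sqrt2)V$. The staggered--unstaggered surface mode, although it is a saddle point of the energy, is always asymptotically stable under square-summable perturbations. For a bulk impurity there is at most one mode, and we give a necessary and sufficient condition for its linear instability. The staggered--unstaggered bulk mode is asymptotically stable outside a small explicit region with $U\sim B$. This region contains an open set where the mode has an oscillatory instability, and another where it is surrounded by exact solutions that breathe forever without radiating.
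\end{abstract}

\maketitle

\section{Introduction}

One nonlinear site in a linear lattice is the simplest system in which selftrapping competes with the escape of waves to infinity. It describes an excitation coupled to a local vibration, or a Kerr guide in a linear waveguide array\cite{yue}. Molina and Bahlouli used a version with two spin components, coupled through their densities at the impurity, to describe transport across a magnetic impurity\cite{mb}.

The bound states of this model were studied by Molina\cite{molina}. He solved the stationary equations in special cases, treated the general case numerically, and derived the curves on which one component delocalizes. At the surface he found a forbidden strip around $U=B$ and up to two modes, of which he identified the narrower as stable. That work contains no derivation of stability.

The rigorous stability results that we know for point nonlinearities concern a single component. Asymptotic stability was proved under spectral conditions on the line\cite{bkks} and on the chain\cite{kopylova}. Two spins bring a new difficulty. When the field dominates, one spin is bound above the band and the other below it. The energy then has infinitely many directions of each sign, and cannot serve to prove stability. Staggered--unstaggered states of this kind have been examined variationally and numerically in fully nonlinear lattices\cite{mkv}.

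In this paper we count the modes exactly and reduce their stability to the zeros of one explicit function, which we then locate. The results hold for the infinite chain at finite coupling, with no unverified spectral assumption. They correct the description of the surface regimes in Ref.~\cite{molina} at large field. They also show that the staggered--unstaggered mode is always stable at the surface, but can be unstable in the bulk.

\section{Model}

The sites are $n\in\mathbb Z$ (bulk) or $n\ge0$ (surface), and $e$ is the unit vector at the impurity site $n=0$. We set $V=1$ and take $U>0$ and $B\ge0$; reversing $B$ only exchanges the spins. Let $(H_0\psi)_n=\psi_{n+1}+\psi_{n-1}$, with $\psi_{-1}=0$ at the surface, and let $H_w=H_0+w|e\rangle\langle e|$. With $j=1,2$ for spin up and down, the equations of Ref.~\cite{molina} are
\be
\dot\psi_j=iH_{w_j}\psi_j,\qquad w_1=-B+U\rho_2,\quad w_2=B+U\rho_1,\qquad \rho_j=|\ip{e}{\psi_j}|^2. \label{model}
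\ee
They conserve $N_j=\|\psi_j\|^2$ and
${\cal E}=\sum_j\ip{\psi_j}{H_0\psi_j}+B(\rho_2-\rho_1)+U\rho_1\rho_2$, so solutions in $\ell^2$ exist for all times.

(a) {\bf Stationary modes}. Let $\zeta(z)$ be the root of $\zeta+1/\zeta=z$ with $|\zeta|>1$. The Green function at the impurity is
\be
\ip{e}{(z-H_w)^{-1}e}=\frac1{\Lambda(z)-w},
\ee
where $\Lambda=\zeta-1/\zeta=\sqrt{z^2-4}$ in the bulk and $\Lambda=\zeta$ at the surface. The function $\Lambda$ is odd, and it is increasing and concave for $z\ge2$. Put $w_c=\Lambda(2)$, which is $0$ in the bulk and $1$ at the surface.

The operator $H_w$ has one eigenvalue $E=\beta\operatorname{sgn}w$ if $|w|>w_c$, and none otherwise. The normalized eigenvector is $\varphi_w(n)=\sqrt{f(w)}\,\zeta(E)^{-|n|}$, with
\be
\beta=\sqrt{w^2+4},\ \ f=\frac{|w|}{\beta}\ \ \mbox{(bulk)};\qquad
\beta=|w|+\frac1{|w|},\ \ f=1-\frac1{w^2}\ \ \mbox{(surface)}. \label{f}
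\ee
Both expressions for $f$ have $f'>0$ and $f''<0$ for all $w>0$.

A {\em mode} is a solution $\psi_j=e^{iE_jt}\varphi_j$ with $N_1=N_2=1$, counted up to phases. Modes correspond to the solutions, with $|w_j|>w_c$, of
\be
w_1=-B+Uf(w_2),\qquad w_2=B+Uf(w_1). \label{stat}
\ee
Write $w_1=\pm p$ and $w_2=q$, with $p,q>w_c$. For the upper sign we call the mode {\em unstaggered}. For the lower sign, spin up is staggered and we call the mode {\em mixed}. Subscripts $1$ and $2$ on $\beta,f,f',\ldots$ mean evaluation at $p$ and $q$. Adding Eqs.~(\ref{stat}) gives
\be
U(f_1+f_2)=q\pm p,\qquad\mbox{hence}\qquad 4U^2f_1f_2\le(q\pm p)^2. \label{sum}
\ee
Thus $q>p$ for mixed modes. For unstaggered modes, $q-p+U(f_2-f_1)=2B$ gives $q\ge p$.

A mixed mode obeys $p+Uf(B+Uf(p))=B$, whose left side increases with $p$. There is therefore exactly one mixed mode if
\be
B>w_c\quad\mbox{and}\quad Uf(B)<B-w_c, \label{mixed}
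\ee
and none otherwise. Unstaggered modes are the zeros $p>w_c$ of
\be
\Phi(p)=Uf(B+Uf(p))-B-p .
\ee
Here we use Eq.~(\ref{f}) for all positive arguments; at a zero, $f(q)>0$ ensures $q>w_c$. The function $\Phi$ is strictly concave and tends to $-\infty$. At a zero,
\be
\Phi'=\gamma-1,\qquad \gamma=U^2f_1'f_2' .
\ee
So there are at most two unstaggered modes. If there are two, the narrow one (larger $p$) has $\gamma<1$ and the broad one has $\gamma>1$.

(b) {\bf Linear response}. For a given mode let $H_j=H_{w_j}$ and $L_j=E_j-H_j$. Put $\psi_j=e^{iE_jt}(\varphi_j+x_j+iy_j)$, and let $v_j$ be the change in $w_j$. To first order,
$\dot x_j=L_jy_j$ and $\dot y_j=-L_jx_j+\sqrt{f_j}\,v_je$.
For a time dependence $e^{-i\Omega t}$ with $\Omega$ not real, the density changes by
\be
2f_j\ip{e}{L_j(L_j^2-\Omega^2)^{-1}e}\,v_j. \label{resp}
\ee
For $w>w_c$ the coefficient of $v$ is
\be
S(\Omega)=2f\int_{-2}^{2}\frac{(\beta-\lambda)\,d\mu(\lambda)}{(\beta-\lambda)^2-\Omega^2}
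=\frac{f}{\Lambda(\beta+\Omega)-w}+\frac{f}{\Lambda(\beta-\Omega)-w}, \label{S}
\ee
where $\mu$ is the continuous part of the spectral measure of $H_w$ at $e$. For a staggered component the coefficient is $-S$, because $(-1)^n$ transforms $H_{-w}$ into $-H_w$. The nonreal eigenfrequencies are thus exactly the nonreal zeros of
\be
D(\Omega)=1\mp U^2S_1(\Omega)S_2(\Omega),
\ee
with the lower sign for mixed modes. This is the usual random-phase denominator.

We read off the following properties from Eq.~(\ref{S}), using $s=\Omega^2$ and taking real $\Omega\ge0$ as limits from above. The function $S$ is continuous for $\im s\ge0$, vanishes at infinity, and has $S(0)=f'$. Its imaginary part is positive for $\im s>0$ and inside the {\em band} $|\Omega-\beta|<2$. Below the band, $S$ is positive and increasing in $s$. Above the band it is negative, $|S|$ decreases, and
\be
|S(\Omega)|<\frac{f}{w+\Lambda(\Omega-\beta)}\qquad(\Omega\ge\beta+2). \label{above}
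\ee
On either side of the band, $\log|S|$ is strictly convex in $s$, since $|S|$ is a superposition of strictly log-convex functions.

(c) {\bf Stability rules}. We call a mode {\em stable} if solutions of Eq.~(\ref{model}) that start close enough to it in $\ell^2$ stay arbitrarily close for all $t\ge0$, up to the two phases. We call it {\em asymptotically stable} if, in addition, they satisfy
\be
\|\psi_j(t)-e^{i\vartheta_j(t)}\phi_j-e^{itH_0}\chi_j\|\to0\qquad(t\to\infty). \label{as}
\ee
Here $\vartheta_j$ is real, $\chi_j\in\ell^2$, and $(\phi_1,\phi_2)$ is a nearby stationary state whose norms may differ slightly from one. In Sec.~V we prove three rules.

\noindent
(R1) If $D$ has a zero with $\im\Omega>0$, the mode is unstable.\\
(R2) An unstaggered mode is stable if $\gamma<1$ and unstable if $\gamma\ge1$.\\
(R3) If $D$ has no zero with $\im\Omega\ge0$, the mode is asymptotically stable.

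By complex conjugation, it suffices to look for zeros in $\im s\ge0$.

For an unstaggered mode, $D=0$ requires $S_1$ and $S_2$ to be real and of equal sign, since their arguments lie in $[0,\pi]$. A zero must therefore lie below both bands or above both. Concavity of $\Lambda$ gives
\be
\Lambda(2+\beta_2-\beta_1)\ge w_c+q-p. \label{conc}
\ee
Above both bands, Eqs.~(\ref{above}) and (\ref{conc}) yield $|S_j|<f_j/q$, so $U^2S_1S_2<1$ by Eq.~(\ref{sum}). Hence (R3) applies whenever
\be
\Gamma\equiv U^2S_1(\beta_1-2)\,S_2(\beta_1-2)<1. \label{Gamma}
\ee

For a mixed mode, define
\be
I=\{\Omega\ge0:\ S_1S_2\ \mbox{is real and negative}\},\quad
m=\min_IU^2|S_1S_2|,\quad M=\max_IU^2|S_1S_2|. \label{mM}
\ee
If $M<1$, then $1+\tau U^2S_1S_2$ has no zero on the real $s$ axis for $0\le\tau\le1$. By the argument principle, its number of zeros in $\im s>0$ is independent of $\tau$, and so is zero. Hence (R3) applies whenever $M<1$.

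\section{Impurity in bulk}

Let $U_c=\sqrt{B^2+4}$, which is the critical curve of Ref.~\cite{molina}. Condition (\ref{mixed}) becomes $B>0$, $U<U_c$. Also,
\[
\Phi(0)=B\,(U/U_c-1),\qquad \Phi'(0)=2U^2/U_c^3-1 .
\]
For $U\le U_c$ both are nonpositive, and $\Phi$ has no positive zero. For $U>U_c$, $\Phi$ is positive at small $p>0$ and has one positive zero, with $\gamma<1$. The bulk mode is therefore unique when it exists. It is absent only for $U=U_c$, and for $B=0$, $U\le2$.

We next need the size and phase of $S$. On the band, put $R=\sqrt{(\beta+\Omega)^2-4}$ and $r=\sqrt{4-(\beta-\Omega)^2}$. Then
\be
S=\frac f{R-w}-\frac f{w+ir},\qquad R^2-w^2=\Omega(2\beta+\Omega),\quad w^2+r^2=\Omega(2\beta-\Omega). \label{band}
\ee
With $Q=\beta\Omega+w^2+wR$, one has $(R-2w)^2+r^2=16\Omega^2/Q$ and $(R+w)^2=2Q+\Omega^2$. Since $Q>\beta\Omega$,
\be
|S|^2=\frac{16f^2\,(2+\Omega^2/Q)}{\Omega(2\beta-\Omega)(2\beta+\Omega)^2}<\frac{16f^2}{\beta\,\Omega\,(4\beta^2-\Omega^2)}. \label{size}
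\ee
At the edges this reads $|S(\beta\pm2)|^2<16/[\beta^3(3\beta\pm2)]$, so that
\be
|S(\beta+2)|<\frac12,\qquad \beta^2S(\beta-2)<2\sqrt2,\qquad \beta^2S(\beta-2)<\sqrt6\ \ \mbox{if }\beta\ge6. \label{edges}
\ee
Below the band, convexity in $s$ and $S(0)=4/\beta^3$ give
\be
\beta^2S(\Omega)\le(1-\tau)\frac4\beta+\tau\beta^2S(\beta-2),\qquad \tau=\frac{\Omega^2}{(\beta-2)^2}. \label{chord}
\ee

The phase $\theta=\arg S$ increases strictly from $0$ to $\pi$ across the band. To prove this, measure $\Omega,w,R,r$ in units of $2\beta$ in this paragraph only, so that $R^2=w^2+\Omega+\Omega^2$ and $r^2=\Omega-\Omega^2-w^2$. Differentiating $r\cot\theta=(w^2+r^2)/(R-w)-w$ gives
\be
-\frac{d\cot\theta}{d\Omega}=\frac{\Omega^2r^2+(1-2\Omega)\,u\,(u-\Omega^2)}{R\,(R-w)^2\,r^3},\qquad u=w(R-w)>0 .
\ee
Comparison of $w^2R^2$ with $(w^2+\Omega^2)^2$ shows that $u-\Omega^2$ has the sign of $\Omega(1-2\Omega)-(1-\Omega)r^2$. The second term in the numerator can thus be negative only if $\Omega<1/2$ and $r^2>\Omega(1-2\Omega)$. It is then at least $-(1-2\Omega)\Omega^4/4$, while the first term exceeds $(1-2\Omega)\Omega^3$. The numerator is always positive.

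(a) {\bf Unstaggered mode}. This mode is stable by (R2). Equation (\ref{sum}) makes $U$ a weighted mean of $\beta_1$ and $\beta_2$, so $U\le\beta_2$. Equations (\ref{edges}) and (\ref{chord}), with $\tau\le\beta_1^2/\beta_2^2$, give
\be
\Gamma\le\frac{2\sqrt2}{\beta_1^2}\left(\frac4{\beta_2}+\frac{2\sqrt2\,\beta_1^2}{\beta_2^2}\right)\le\frac{2\sqrt2}{U}+\frac8{U^2}.
\ee
The mode is therefore asymptotically stable for $U\ge5$.

(b) {\bf Mixed mode: exact criterion}. The set $I$ is given by $\theta_1+\theta_2=\pi$. If $\beta_2\le\beta_1+4$, it is a single point lying in both closed bands. Otherwise it is the gap $[\beta_1+2,\beta_2-2]$.

Let $G=\log(U^2S_1S_2)$ for $s=x+iy$, $y>0$. The bounded harmonic function $\im G$ is the Poisson integral of a function that rises monotonically from $0$ to $2\pi$. Hence $\im G'>0$, and the set $\im G=\pi$ is a graph $x=x(y)$ over all $y>0$. Along this graph,
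\[
\frac{d}{dy}\re G=-\frac{|G'|^2}{\im G'}<0 .
\]
As $y\to0$, $x(y)$ approaches the image of $I$ in the $s$ variable. If this is an interval, then $\im G(x+iy)-\pi=yG'(x)+o(y)$ in its interior. Strict convexity of $\re G$ then forces $x(y)$ to tend to the point where $\re G$ is smallest.

In both cases $U^2|S_1S_2|$ decreases strictly from $m$ to $0$ along the graph. Since $D>1$ for $s<0$, we obtain a criterion of Nyquist type: {\em the mixed mode has a growing eigenmode if and only if $m>1$}. There is then exactly one complex quartet $\pm\Omega,\pm\bar\Omega$, and the mode is nonlinearly unstable by (R1).

(c) {\bf Mixed mode: where $M\ge1$ is possible}. Assume $M\ge1$. Equation (\ref{sum}) and $f_2<1$ give
\be
Uf_2\le\frac{q-p}{1+f_1},\qquad U<\frac{\beta_2}{1+f_1}. \label{Ub}
\ee

Suppose first that $\beta_2\le\beta_1+4$. At $\Omega=\beta$, Eq.~(\ref{band}) gives $\re S>0$, because $w(R-w)<w(2\beta-w)\le\beta^2$. Both phases are thus below $\pi/2$ for $\Omega\le\beta_1$, and the point $I$ lies in $[\beta_1,\beta_1+2]$. By Eq.~(\ref{size}), at this point
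\[
M^2<\frac{256\,U^4f_1^2f_2^2}{\beta_1\beta_2P_1P_2},\qquad P_j=\Omega(4\beta_j^2-\Omega^2).
\]
Each $P_j$ is positive and concave on that interval, so the bound is largest at an endpoint. At $\Omega=\beta_1$, Eq.~(\ref{sum}) and $q<\beta_2\le3\beta_1$ show that it is at most $16(q-p)^4/(9\beta_1^5\beta_2^3)<1/3$. At $\Omega=\beta_1+2$ we have $P_1=p^2(3\beta_1+2)$ and $P_2\ge4(\beta_1+2)(q^2-p^2)$. Using Eq.~(\ref{Ub}), we conclude that
\be
1\le M^2<\frac{U^2}{(1+f_1)^2(\beta_1+2)\beta_2}<\frac{\beta_2}{(1+f_1)^4(\beta_1+2)} .
\ee
It follows that $U>4$ and $(1+f_1)^4<3/2$. Hence $f_1<0.11$, $\beta_1=2/\sqrt{1-f_1^2}<2.013$, and $U<\beta_2<7$.

Suppose next that $\beta_2>\beta_1+4$. Equation (\ref{edges}) gives $1\le M<\sqrt{3/2}\,U^2/\beta_2^2$. Again $U>4$ and $(1+f_1)^4<3/2$. To exclude $\beta_2\ge7$, split $I$ at $\Omega=4.1$. Above this value, Eq.~(\ref{above}) gives $|S_1|<0.11/0.59<0.2$, while $U^2S_2<\sqrt6$. Below it, $|S_1|<1/2$, while Eq.~(\ref{chord}) with $\tau<0.68$ gives $U^2S_2<2$. This would make $M<1$, so $U<\beta_2<7$.

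In both cases $p=f_1\beta_1<1/4$. Since $B=p+Uf_2$, the mixed mode is asymptotically stable everywhere outside the region
\be
4<U<7,\qquad \sqrt{U^2-4}<B<U+\tfrac14 . \label{box}
\ee

(d) {\bf Mixed mode: instability and internal oscillation}. Every pair $q>p>0$ is realized, by $U=(q-p)/(f_1+f_2)$ and $B=p+Uf_2$. Approaching the critical curve at $U=b$ means that $p\to0$ and $\beta_2\to b$. For $2<b\le6$ and $\Omega\to4$, Eq.~(\ref{band}) gives
\be
\tfrac12U^2S_2\to W(b)=\frac b{16}\left[\sqrt{(b-2)(b+6)}-4+i\sqrt{(6-b)(b+2)}\right].
\ee
Near the upper edge of the first band put $r=p\tau$. Then $S_1\to-1/[2(1+i\tau)]$ and $U^2S_1S_2\to-W/(1+i\tau)$, uniformly for bounded $\tau\ge0$. If $b<6$ and $\re W>0$, this limit crosses the negative axis at $\tau=\im W/\re W$. Hence $m\to\re W$. The limit exceeds one for
\be
U_*<b<6,\qquad U_*\simeq5.84,
\ee
where $U_*$ is the positive root of $b^4+4b^3-28b^2-128b-256$. The oscillatory instability therefore does occur.

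Now take $\beta_2=2\beta_1+2$, so that $I=[\beta_1+2,2\beta_1]$. As $p\to0$, Eq.~(\ref{S}) shows that $S_1$ tends to $-1/2$ and $-1/4$ at the two ends of $I$. The corresponding limits of $U^2|S_1S_2|$ are $W(6)=\frac32(\sqrt3-1)>1$ and $W(6)/2<1$. By convexity, for small $p$ the function $D$ has a simple real zero $\Omega_0$, and
\be
\beta_1+2<\Omega_0<\beta_2-2,\qquad 2\Omega_0>\beta_2+2. \label{nonres}
\ee
These conditions persist on an open set of $(U,B)$. In Sec.~V we show that they produce exact breathing solutions.

Collecting the results, the bulk mode behaves as follows.

\noindent
(i) For $U>U_c$ it is stable, and asymptotically stable at least when $U\ge5$.\\
(ii) For $U<U_c$ it is asymptotically stable if $M<1$, in particular outside the region (\ref{box}).\\
(iii) For $U<U_c$ it is exponentially unstable exactly when $m>1$. This includes every $U\in(U_*,6)$ with $B$ slightly above $\sqrt{U^2-4}$.\\
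(iv) On a nonempty open subset of (\ref{box}) it has no growing eigenmode, but is not asymptotically stable.

\section{Surface impurity}

For $B>1$ let
\be
U_-=\frac{B^2}{B+1},\qquad U_+=\frac{B^2}{B-1}.
\ee
These are the two curves found in Ref.~\cite{molina}. For $B\le1$ put $U_-=0$ and $U_+=\infty$. By Eq.~(\ref{mixed}), the mixed mode exists exactly for $U<U_-$. An unstaggered mode needs $U>B+1$, so the two types never coexist.

The sign of $\Phi$ at $p=1$ is that of $U-U_+$. For $U>U_+$ there is thus one zero, with $\gamma<1$. For $B>1$ and $U\le U_+$,
\be
\Phi'(1)=\frac{4U^2}{B^3}-1\le\frac{4B}{(B-1)^2}-1,
\ee
with equality at $U_+$. The right side changes sign at
\be
B_*=3+2\sqrt2 .
\ee
For $B\ge B_*$ and $U\le U_+$, concavity therefore excludes any zero with $p>1$.

For $B<B_*$, the maximum of $\Phi$ is negative at small $U$. It is positive at $U_+$, or at large $U$ if $B\le1$. Since $\Phi$ increases strictly with $U$ wherever $\Phi\ge0$, the maximum vanishes at a single value $U_f<U_+$. There $\Phi$ has a double zero, with $\gamma=1$.

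This fold can be computed. With $y=\sqrt{pq}$, the condition $\gamma=1$ is $U=y^3/2$. With $x=1+(p+q)/y$, Eq.~(\ref{sum}) becomes $x^2=2y^2+3$. The difference of Eqs.~(\ref{stat}) becomes $4B=(q-p)(x+1)$, where $(q-p)^2=y^2(x-3)(x+1)$. Therefore
\be
U_f^2=\frac{(x^2-3)^3}{32},\qquad B^2=\frac{(x^2-3)(x-3)(x+1)^3}{32},\qquad 3\le x<1+2\sqrt2 . \label{fold}
\ee
The curve starts at the known threshold $3\sqrt3/2$ at $B=0$, and joins $U_+$ at $B_*$.

For stability, we insert $1/(\zeta-w)=[1-1/(w\zeta)]/(z-\beta)$ into Eq.~(\ref{S}). With $\zeta_\pm=\zeta(\beta\pm\Omega)$, we have $2\Omega=(\zeta_-^{-1}-\zeta_+^{-1})(\zeta_+\zeta_--1)$, and so
\be
S=\frac{2f}{w\,(X-1)},\qquad X=\zeta_+\zeta_- . \label{Ssurf}
\ee
For real $\Omega\ge0$ one has $|\zeta_-|\ge1$. Also $\zeta_+\ge w+\Omega$, since $\zeta'>1$ above the band.

(a) {\bf Mixed mode}. For $0\le\Omega\le1$ we have $\re\zeta_-\ge(\beta-\Omega)/2$, so that
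$\re X>(1+\Omega)(1-\Omega/2)\ge1$. Both $S_j$ then have positive real part, and their product cannot be negative. For $\Omega\ge1$ we have $|X-1|\ge w$. With Eq.~(\ref{sum}), this gives
\be
M\le\frac{4U^2f_1f_2}{p^2q^2}\le\left(\frac1p-\frac1q\right)^2<1 .
\ee
Every mixed surface mode is asymptotically stable.

(b) {\bf Unstaggered modes}. Rule (R2) decides their stability. To estimate $\Gamma$, note that at $\Omega=\beta_1-2$ we have $X_1\ge p$, and $X_2\ge q(1+q-p)$ by Eq.~(\ref{conc}). Since $p(1+q-p)\ge q$, Eq.~(\ref{Ssurf}) gives $S_1\le4/p^2$ and $S_2\le2p(q+1)/q^4$. Using $U\le(p+q)/f_2$ and $(p+q)^2/p\le(1+q)^2$, we find
\be
\Gamma\le\frac{8(q+1)}{(q-1)^2}<1\qquad\mbox{for }q\ge11 .
\ee
This covers the stable mode whenever $U\ge15$. Indeed, $q>B$ settles the case $B\ge11$. For $B<11$ one has $\Phi(2)\ge15f(11)-13>0$, so the larger zero has $p>2$ and $q>3U/4>11$.

The complete list of surface regimes is as follows.

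\noindent
(i) $U<U_-$: one mixed mode, which is asymptotically stable.\\
(ii) $B<B_*$ and $U=U_f$: one unstaggered mode, which is unstable.\\
(iii) $B<B_*$ and $U_f<U<U_+$: two unstaggered modes. The narrow one is stable and the broad one is exponentially unstable.\\
(iv) $U>U_+$, or $U=U_+$ with $B<B_*$: one unstaggered mode, which is stable.\\
(v) All other parameters: no mode.

The stable modes in (iii) and (iv) are asymptotically stable if $\Gamma<1$, in particular if $U\ge15$. The two-mode window, described in Ref.~\cite{molina} for all $B>V$, is absent for $B\ge B_*$. There the forbidden strip is exactly $U_-\le U\le U_+$.

\section{Nonlinear dynamics}

It remains to prove (R1)--(R3) and to construct the breathing solutions. The quantities $H_j,L_j,E_j,\varphi_j,f_j$ refer to the unperturbed mode, and $v_j$ is the deviation of $w_j(t)$ from its value there. Let $\Pi_j$ project onto the orthogonal complement of $\varphi_j$. Differentiating the eigenvalue equation with respect to $w$ gives
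\be
L_j\varphi_j'=\sqrt{f_j}\,\Pi_je,\qquad \ip{\varphi_j}{\varphi_j'}=0 . \label{der}
\ee

(a) {\bf Exponential instability}. In the frame rotating with $e^{iE_jt}$, Eq.~(\ref{model}) is a smooth differential equation in $\ell^2$, and the phases of the mode form a torus of equilibria. The linearization is a finite-rank perturbation of a skew-adjoint operator. Its spectrum off the imaginary axis therefore consists of isolated eigenvalues $-i\Omega$, with $D(\Omega)=0$.

If one of them has positive real part, the strong unstable manifold theorem gives a nonconstant solution that tends to the mode as $t\to-\infty$. At $t=0$ this solution is a positive distance from the torus, although its earlier values are arbitrarily close to it. This proves (R1). It also proves (R2) for $\gamma>1$, since then $D(0)<0$ and $D(i\infty)=1$.

(b) {\bf Unstaggered modes with $\gamma\le1$}. We use the energy method\cite{gss}, together with a monotone quantity of the type known for degenerate solitary waves\cite{degenerate}. Write $\psi_j=c_j\varphi_j+\eta_j$ with $\eta_j\perp\varphi_j$. At any given instant, phase invariance lets us take $c_j>0$. The deviation of the conserved quantity $\sum_j\beta_jN_j-{\cal E}$ from its value on the mode is exactly
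\be
{\cal F}=\sum_j\ip{\eta_j}{L_j\eta_j}-U(\rho_1-f_1)(\rho_2-f_2).
\ee
Split $\eta_j=\alpha_j\varphi_j'+\sigma_j$, with $\alpha_j$ real and $\re\ip{e}{\sigma_j}=0$. Then $\rho_j-f_j=f_j'\alpha_j+O(\|\eta\|^2+|N_j-1|)$. By Eq.~(\ref{der}), the quadratic part of $\cal F$ is
\be
\tfrac12f_1'\alpha_1^2+\tfrac12f_2'\alpha_2^2-Uf_1'f_2'\alpha_1\alpha_2+\sum_j\ip{\sigma_j}{L_j\sigma_j}, \label{quad}
\ee
where $\ip{\sigma_j}{L_j\sigma_j}\ge(\beta_j-2)\|\sigma_j\|^2$. For $\gamma<1$ this form is coercive. Data at distance $\varepsilon$ from the mode then obey $\|\eta\|^2\le C(\varepsilon^2+\varepsilon\|\eta\|+\|\eta\|^3)$ while $\eta$ is small. By continuity, $\|\eta\|\le C\varepsilon$ for all times.

For $\gamma=1$, take $N_j=1$. The form (\ref{quad}) is nonnegative, with one null direction $\alpha_j=\tau h_j$, where $h_1=Uf_2'h_2$, $h_2=Uf_1'h_1$ and $h_j>0$. Consider the bounded quantity
\[
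A=\sum_jh_j\im\big[\,\overline{\ip{\varphi_j}{\psi_j}}\,\ip{\varphi_j'}{\psi_j}\big].
\]
Its time derivative is a smooth function of $\eta$. By Eqs.~(\ref{model}) and (\ref{der}), the linear part of $\dot A$ is $\frac12\sum_jh_jf_j'(v_j-\alpha_j)$, with $v_1=Uf_2'\alpha_2$ and $v_2=Uf_1'\alpha_1$. This vanishes by the choice of $h$.

To find the next order, use the test states $(\varphi_{p+\tau h_1},\varphi_{q+\tau h_2})$. The potentials that they generate exceed $p+\tau h_1$ and $q+\tau h_2$ by $d_1=\frac12Uf_2''h_2^2\tau^2$ and $d_2=\frac12Uf_1''h_1^2\tau^2$, up to $O(\tau^3)$. To the same accuracy, on these states
\be
\frac{d{\cal F}}{d\tau}=-2\dot A=-\sum_jh_jf_j'd_j=\kappa\tau^2,\qquad \kappa=-\tfrac12\sum_jf_j''h_j^3>0 .
\ee
Small negative $\tau$ thus gives data arbitrarily close to the mode with ${\cal F}<0$.

For any state with ${\cal F}<0$ in a small fixed neighborhood of the mode, Eq.~(\ref{quad}) implies $\eta_j=\tau h_j\varphi_j'+O(|\tau|^{3/2})$ and $|{\cal F}|\le C|\tau|^3$ for some $\tau$. Hence
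\[
\dot A=-\tfrac12\kappa\tau^2+O(|\tau|^{5/2})\le-C^{-1}|{\cal F}|^{2/3}.
\]
Since $\cal F$ is conserved and $A$ is bounded, the solution must leave the neighborhood. This completes (R2).

(c) {\bf Relaxation by radiation}. We use weighted decay\cite{kkk} and space-time estimates, as is done for small lattice solitons\cite{small}. Let $\|u\|_\pm=\|e^{\pm\nu|n|}u\|$, with $\nu>0$ smaller than the decay rates of both $\varphi_j$. For $0<k<\pi$, the continuum eigenfunctions of $H_w$ are, up to constant factors,
\[
\sin kn,\ \ \frac{2\sin k\cos kn-w\sin k|n|}{\sqrt{w^2+4\sin^2k}}\ \ \mbox{(bulk)};\qquad
\frac{\sin k(n+1)-w\sin kn}{\sqrt{1-2w\cos k+w^2}}\ \ \mbox{(surface)}.
\]
Each numerator is $\sin k$ times a polynomial in $\cos k$, and the denominators never vanish when $|w|>w_c$. The matrix elements of $e^{itH_j}\Pi_j$ therefore have the form $\int_{-1}^1e^{2itx}\sqrt{1-x^2}\,J_{nn'}(x)\,dx$. Here $J_{nn'}$ is smooth, and each of its derivatives is polynomially bounded in $n,n'$. The square-root endpoints give
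\be
\|e^{itH_j}\Pi_ju\|_-\le C(1+|t|)^{-3/2}\|u\|_+ . \label{decay}
\ee
Expanding the square and using Young's inequality gives the first estimate below. The second is its dual:
\be
\Big\|\int e^{-itH_j}\Pi_jF(t)\,dt\Big\|^2\le C\!\int\|F\|_+^2\,dt,\qquad
\int\|e^{itH_j}\Pi_ju\|_-^2\,dt\le C\|u\|^2 . \label{smooth}
\ee

We now decompose each component along its {\em instantaneous} bound state. Omitting $j$, write $\psi=c\,\varphi_{w(t)}+\eta$ with $\eta\perp\varphi_{w(t)}$, and put $g=\dot w$. Then, exactly,
\begin{align}
\dot c&=iE(w)c+g\ip{\varphi_w'}{\eta},\label{c}\\
\dot\eta&=iH_w\eta-g\big(c\,\varphi_w'+\ip{\varphi_w'}{\eta}\varphi_w\big),\label{eta}\\
\dot\rho&=2\im\big[\,\overline{\ip{e}{\psi}}\,\ip{e}{(E(w)-H_w)\eta}\big].\label{rho}
\end{align}
Let the data be at distance $\varepsilon\le\delta$ from the mode, and suppose that $|v_j|+\|\eta_j\|\le\delta$ on $[0,T]$. Define
\[
Y^2=\sum_j\int_0^T\big(g_j^2+\|\eta_j\|_-^2\big)\,dt .
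\]
The constants below do not depend on $T$, $\varepsilon$ or small $\delta$. Orthogonality gives $\|\eta-\Pi\eta\|\le C\delta\|\eta\|_-$, and Eq.~(\ref{eta}) gives
\be
\Pi\eta(t)=e^{itH}\Pi\eta(0)-\int_0^te^{i(t-t')H}\Pi\,[\,gc\,\varphi'+F\,](t')\,dt',\qquad
\|F\|_+\le C\delta(|g|+\|\eta\|_-). \label{duh}
\ee
By Eqs.~(\ref{decay}) and (\ref{smooth}),
\be
Y\le C(\varepsilon+\|g\|_{L^2(0,T)}+\delta Y). \label{Y}
\ee

Equation (\ref{rho}) reads $\dot\rho=2\sqrt f\,\im[\bar c\,\ip{e}{L\Pi\eta}]+O(\delta\|\eta\|_-)$. We insert Eq.~(\ref{duh}) and use Eq.~(\ref{der}). By Eq.~(\ref{c}),
\[
|\bar c(t)c(t')-e^{-iE(t-t')}|\le C\min\{1,\delta(1+|t-t'|)\}.
\]
The integral of this bound against $(1+|t-t'|)^{-3/2}$ is $O(\sqrt\delta)$. Young's inequality therefore yields
\be
\dot\rho_j(t)=\int_0^tK_j(t-t')g_j(t')\,dt'+{\cal R}_j(t),\qquad K_j(t)=2f_j\ip{e}{\sin(tL_j)e},
\ee
with $\|{\cal R}_j\|_{L^2(0,T)}\le C(\varepsilon+\sqrt\delta\,Y)$.

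Since $g_1=U\dot\rho_2$ and $g_2=U\dot\rho_1$, this is a linear Volterra system for $g$. The transform $\int_0^\infty e^{i\Omega t}K_j\,dt$ is the response coefficient in Eq.~(\ref{resp}), so the determinant of the system is $D(\Omega)$. Under the hypothesis of (R3), the inverse matrix is bounded and analytic for $\im\Omega>0$. Extending ${\cal R}_j$ by zero beyond $T$ does not change the solution on $[0,T]$. Plancherel's theorem then gives $\|g\|_{L^2(0,T)}\le C(\varepsilon+\sqrt\delta\,Y)$. For small fixed $\delta$, Eq.~(\ref{Y}) implies $Y\le C\varepsilon$.

By Eq.~(\ref{c}), the total variation of $|c_j|^2$ is at most $CY^2$. Hence $\|\eta_j\|^2=N_j-|c_j|^2\le C\varepsilon^2$. It follows that $w(t)$ solves Eqs.~(\ref{stat}) up to $O(\varepsilon)$. Their Jacobian is $D(0)\ne0$, so $|v_j|\le C\varepsilon$. For $\varepsilon\ll\delta$ this improves the assumed bound, and by continuity all the estimates hold with $T=\infty$. This proves stability.

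Moreover, $|c_j|$ converges. The function $\|\eta_j\|_-$ is square integrable and uniformly continuous, so it tends to zero. By the implicit function theorem, $w(t)$ tends to the potentials of the nearby stationary state with norms $|c_j(\infty)|^2$. By Eqs.~(\ref{smooth}) and (\ref{duh}), $e^{-itH_j}\Pi_j\eta_j$ converges in $\ell^2$. Finally, the wave operators of a finite-rank perturbation exist and are complete\cite{kato}, so this outgoing wave is asymptotic to some $e^{itH_0}\chi_j$. This proves Eq.~(\ref{as}), and with it (R3).

(d) {\bf Breathing solutions}. An oscillation can survive when all its harmonics miss the band, a mechanism known in other discrete models\cite{quasi}. Assume that $\Omega_0$ is a simple zero of $D$ for a mixed mode and obeys Eq.~(\ref{nonres}). Then $E_j+k\Omega\notin[-2,2]$ for every integer $k$ and every $\Omega$ near $\Omega_0$.

Let $v_j(\tau)$ be small, real, continuous, even and $2\pi$-periodic. Consider the Floquet operator
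\[
i\Omega\,\partial_\tau+H_j+v_j(\tau)|e\rangle\langle e|
\]
on periodic $\ell^2$-valued functions. At $v_j=0$, $E_j$ is a simple isolated eigenvalue. Analytic perturbation theory\cite{kato} gives an eigenvalue $\tilde E_j$ and an eigenfunction $u_j$, which depends smoothly on $(v_j,\Omega)$ in the Sobolev space $H^1$. The function $e^{i\tilde E_jt}u_j(\Omega t)$ solves the linear evolution equation, so its norm is constant. We set this norm to one.

Simplicity and time reversal make $\rho_j[v_j,\Omega]=|\ip{e}{u_j}|^2$ even in $\tau$. We obtain a solution of Eq.~(\ref{model}) whenever
\be
{\cal G}(v,\Omega)\equiv\big(v_1-U(\rho_2[v_2,\Omega]-f_2),\ \ v_2-U(\rho_1[v_1,\Omega]-f_1)\big)=0 .
\ee
Clearly ${\cal G}(0,\Omega)=0$. The Crandall--Rabinowitz theorem\cite{cr} gives a curve of nonzero solutions issuing from $(0,\Omega_0)$ under two conditions. The derivative ${\cal G}_v$ must have a one-dimensional kernel and a range of codimension one, and ${\cal G}_{v\Omega}$ must map the kernel outside that range.

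Here ${\cal G}_v$ is the identity plus a compact operator, because $H^1$ embeds compactly in the continuous functions. On the harmonic $\cos k\tau$ it acts as a $2\times2$ matrix with unit diagonal and determinant $D(k\Omega)$. For $k=0$ and $k\ge2$, Eq.~(\ref{nonres}) gives $S_1S_2>0$, so $D(k\Omega_0)>1$. For $k=1$ the matrix has rank one. This verifies the first condition, and $D'(\Omega_0)\ne0$ is the second.

There are thus exact unit-norm solutions, arbitrarily close to the mode, whose impurity densities are periodic and not both constant. Equation (\ref{as}) would force these densities to converge, so the mode is not asymptotically stable.

\section{Conclusions}

We have counted all the two-spin modes of the magnetic nonlinear impurity, in the bulk and at the surface. At the surface, the nonlinear stability of every mode is settled, and the fold (\ref{fold}) completes the boundary of the forbidden strip. The mixed surface mode always sheds a small perturbation as free radiation. Its bulk counterpart does the same outside the region (\ref{box}), but inside it can be unstable or support permanent breathing. For $U\ge7V$ in the bulk and $U\ge15V$ at the surface, every mode other than the broad surface branch is asymptotically stable.

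Two stability questions remain open, both in bounded regions of the $(U,B)$ plane. For stable unstaggered modes with $\Gamma\ge1$ we have not proved relaxation. For mixed bulk modes with $m\le1\le M$ we have excluded growing eigenmodes, but have not decided nonlinear stability. Our dynamical results concern data near a mode, and do not give the selftrapping threshold for single-site initial data.

\begin{thebibliography}{99}
\bibitem{yue} H. Yue, M. I. Molina, P. G. Kevrekidis and N. I. Karachalios, arXiv:1305.3305.
\bibitem{mb} M. I. Molina and H. Bahlouli, Phys. Lett. A {\bf 294}, 87 (2002).
\bibitem{molina} M. I. Molina, {\em Bulk and surface localized modes on a magnetic nonlinear impurity}, arXiv:0809.5198.
\bibitem{bkks} V. S. Buslaev, A. I. Komech, E. A. Kopylova and D. Stuart, arXiv:math-ph/0702013.
\bibitem{kopylova} E. A. Kopylova, arXiv:0805.3403.
\bibitem{mkv} B. A. Malomed, D. J. Kaup and R. A. Van Gorder, arXiv:1202.0968; R. A. Van Gorder, A. L. Krause, B. A. Malomed and D. J. Kaup, arXiv:2003.00591.
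\bibitem{gss} M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. {\bf 74}, 160 (1987).
\bibitem{degenerate} A. Comech and D. Pelinovsky, Commun. Pure Appl. Math. {\bf 56}, 1565 (2003); M. Ohta, J. Funct. Anal. {\bf 261}, 90 (2011).
\bibitem{kkk} A. I. Komech, E. A. Kopylova and M. Kunze, Appl. Anal. {\bf 85}, 1487 (2006).
\bibitem{small} S. Cuccagna and M. Tarulli, arXiv:0808.2024; P. G. Kevrekidis, D. E. Pelinovsky and A. Stefanov, arXiv:0810.1778.
\bibitem{kato} T. Kato, {\em Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Chaps. VII and X.
\bibitem{quasi} P. G. Kevrekidis and M. I. Weinstein, arXiv:nlin/0204032; S. Cuccagna, arXiv:0811.2701; M. Maeda, arXiv:1412.3213.
\bibitem{cr} M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. {\bf 8}, 321 (1971).
\end{thebibliography}

\end{document}
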